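# Uniqueness of the Equilibrium in All-Pay Auctions with Three or Four Asymmetric Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an all-pay auction in which risk-neutral bidders have independent private values drawn from different distributions. With two bidders the Bayesian Nash equilibrium (NE) is known to be unique. With more bidders, a bidder may skip intervals of bids or drop out, and the two-bidder argument no longer applies. We prove that the NE is unique for three bidders and for four bidders. The only assumption is that each value distribution is atomless and has a bounded interval as its support. We need no densities, no common support and no shape restriction, and we allow equilibria with infinitely many gaps. As a consequence, the NE depends continuously on the distributions, and all equilibria of auctions with fine bid grids are close to it.

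## I. Introduction

**Table I: Frequently used notation**

| Notation | Significance |
|---|---|
| $v_i(q)$ | Value of bidder $i$ at quantile $q$ |
| $G_i$, $S_i$ | Bid distribution of bidder $i$ and its support |
| $\Pi$, $W_i$ | $\prod_j G_j$ and $\prod_{j\ne i}G_j$ |
| $w_i(b)$ | Marginal type $v_i(G_i(b))$ |
| $a_i(b)$ | Payoff of the marginal type |
| $R_i(b)$ | Winning probability that would give the marginal type this payoff at bid $b$ |
| $e_i$, $h_i$ | $w_iR_i$ and $G_i/w_i$ |

In lobbying, patent races and promotion contests, effort is spent whether or not it wins. The all-pay auction is the basic model of such competition. Its predictions are unambiguous only if its equilibrium is unique. Uniqueness is known for two bidders [2] and for identically distributed values [8]. For three or more asymmetric bidders we know of no general uniqueness theorem. We prove one for three and for four bidders.

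The difficulty is that supports can have gaps. Two bidders use the same interval of bids, so their equilibrium solves one differential equation. A third bidder may skip an interval or drop out altogether [3]. Whether skipping is optimal depends on the competition at lower bids, and that competition depends on who has skipped. With four bidders, one bidder's gap can also contain gaps of the others.

*Structure of an NE*: We first show that a bidder who skips a bid earns no more than any bidder who uses it (Section III). This ordering restricts the pattern of gaps throughout the paper.

*Three bidders*: We align two equilibria at their highest bids and study the first point at which they differ (Section IV). If a bidder skips an interval in one equilibrium and not in the other, we find a profitable deviation. A local estimate excludes every other way of separating, including an accumulation of gaps.

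*Four bidders*: Inside one bidder's gap, the other three play a three-bidder auction with gaps of its own. We deform that auction continuously along the second equilibrium. We show that the skipping bidder's best attainable payoff does not fall during the deformation (Section V).

*Related Literature*: Amann and Leininger [2] solved the two-bidder auction. Two-bidder results in other environments appear in [5], [6], and Ding [7] recently solved the two-bidder case for arbitrary distributions. Chawla and Hartline [8] proved uniqueness for symmetric bidders. Existence is known in considerable generality [9], [10]. The closest work is that of Parreiras and Rubinchik [3], who showed that drop-outs and discontinuous bidding arise with three or more heterogeneous bidders. With commonly known values, three bidders can have a continuum of equilibria [4], so atoms cannot be allowed in general.

A related uniqueness proof is that of Ghosh, Sarkar and Berry [1] for a spectrum duopoly in which sellers can buy information about each other. They order the price supports of informed and uninformed sellers by taking ratios of optimality conditions at two prices. They then determine payoffs at the end-points of those supports. Lemma 2 applies a similar ratio argument across different bidders, and our deviations are found at end-points of supports. All-pay auctions are not considered in [1].

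We borrow three standard tools. Formula (1) is the usual hazard-rate computation for the active bidders [3], [11]. The conserved quantity in Lemma 8 is the integrated type-matching equation of [2]. Integrating from the top bid and sliding one solution past another are familiar from first-price auctions [12].

## II. System Model

### A. Basic Model

There is one prize and there are $n\le4$ risk-neutral bidders, with $n\geq 2$. Bidder $i$ privately observes its value $v_i(q_i)$, where the quantiles $q_i$ are independent and uniform on $[0,1]$.

**Assumption 1.** Each $v_i:[0,1]\to[0,\infty)$ is continuous and strictly increasing.

Equivalently, each value distribution is atomless with a bounded interval as its support. Put $V=\max_i v_i(1)$.

### B. Payoff of a Bidder

Bidders simultaneously submit nonnegative bids. The highest bid wins, with ties broken uniformly. Every bidder pays its own bid, and the winner also receives its value.

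### C. Strategy and Solution Concept

A strategy assigns a distribution of bids to each value.

**Definition 1.** A strategy profile is an *NE* if almost every type of every bidder uses only bids that maximize its expected payoff. We identify profiles that differ on null sets.

We write $G_i$ for the distribution function of bidder $i$'s bid, $S_i$ for its support, and $\bar b$ for the largest point of any support. When $n<4$, we put $G_j\equiv1$ for the missing bidders.

## III. Structure of an NE

### A. Goals

We need a description of an NE that makes no assumption about the number or position of its gaps. Let
$$\Pi=\prod_jG_j,\qquad W_i=\prod_{j\ne i}G_j,\qquad u_i(v)=\sup_{b\ge0}\{vW_i(b)-b\}.$$
Type $v$ is *optimal at* $b$ if $b$ attains this supremum. Define
$$w_i(b)=v_i(G_i(b)),\quad a_i(b)=u_i(w_i(b)),\quad e_i(b)=a_i(b)+b,\quad R_i=\frac{e_i}{w_i},\quad h_i=\frac{G_i}{w_i}.$$
Bidder $i$ is *active* on $S_i$ and *inactive* elsewhere. A *gap* of $i$ is a component of $(0,\bar b]\setminus S_i$. Missing bidders are never active.

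### B. Results

**Lemma 1.** Every NE has the following properties.

1. Each $G_i$ is continuous on $(0,\infty)$. We have $\Pi(0)=0$ and $\Pi>0$ on $(0,\bar b]$. Every $S_i$ contains $0$, and at least two bidders are active at each point of $[0,\bar b]$.
2. If types $v<v'$ of one bidder are optimal at $b$ and $b'$, then $b\le b'$. Hence $G_i$ determines the strategy of bidder $i$. Type $w_i(b)$ is optimal at every $b\in S_i$.
3. On $(0,\bar b]$ we have $R_i'=1/w_i$ and $W_i\le R_i$. Equality holds on $S_i$, at $0$ in the sense of limits. The function $a_i$ is continuous and nondecreasing, and it increases strictly whenever $G_i$ does.
4. Each $G_i$ is locally Lipschitz on $(0,\bar b]$. At almost every bid, with $A$ the set of active bidders,
$$\frac{G_j'}{G_j}=\frac{\Pi'}{\Pi}-\frac1{e_j}\quad(j\in A),\qquad \Pi'=\frac{\sum_{j\in A}h_j}{|A|-1}.\tag{1}$$

The proof is in the Appendix. Note that $h_j\ge\Pi/e_j$, with equality when $j$ is active.

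### C. Which bidders can be inactive?

**Lemma 2.** If $j$ is inactive and $i$ is active at $b>0$, then $a_j(b)\le a_i(b)$. Consequently $e_j(b)\le e_i(b)$ and $h_j(b)\ge h_i(b)$.

*Proof.* Let $b-\ell$ be the lower end of the gap of $j$. All functions without an argument are evaluated at $b$. Type $w_j$ is optimal at $b-\ell$, so
$$\Pi(b-\ell)=G_j\frac{e_j-\ell}{w_j},\qquad \Pi(b)\le G_j\frac{e_j}{w_j}.$$
Type $w_i$ is optimal at $b$, so
$$\Pi(b-\ell)\le G_i\frac{e_i-\ell}{w_i},\qquad \Pi(b)=G_i\frac{e_i}{w_i}.$$
Taking ratios gives $1-\ell/e_j\le\Pi(b-\ell)/\Pi(b)\le1-\ell/e_i$. ∎

**Lemma 3.** Suppose that $G_4$ is constant on a gap of bidder 3 whose lower end $b_0$ is positive. Then $h_1+h_2=h_3$ at $b_0$.

*Proof.* In the gap $\Pi'=h_1+h_2$. Optimality of $w_3(b_0)$ at $b_0$ therefore gives $h_1+h_2\le h_3$ there. In particular $h_1,h_2<h_3$ near $b_0$.

Bidder 3 is active on a set of positive measure in every left neighborhood of $b_0$. By Lemma 2, bidders 1 and 2 are active on that set too. At almost all of its points, (1) gives $\Pi G_j'/G_j=\Pi'-h_j\ge0$ for the active $j$, and these terms sum to $\Pi'$. Hence $h_3\le\Pi'\le h_1+h_2$. Now pass to the limit. ∎

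### D. Existence and Limits

**Lemma 4.** An NE exists. Suppose that quantile functions $v_i^r$ satisfying Assumption 1 converge pointwise on $(0,1]$ to $v_i$. Then every sequence of corresponding NEs has a subsequence that converges weakly to an NE of the limit auction. Along this subsequence the top bids converge.

The proof is in the Appendix.

## IV. Three Bidders

### A. Goals

Let $G$ and $\tilde G$ be two NEs. From now on we translate each so that its top bid is $0$, and we use $x$ for translated bids. The payoff of type $v$ at $x$ is then written $vW_i(x)-x$, and $e_i=a_i+x$. The original zero bid is called the *bottom*.

Both equilibria have the *state* $(1,1,1,1)$ at $x=0$. We want to show that they cannot separate as $x$ decreases. Suppose that they have the same positive state at $x_0$. Let $C$ be the set of bidders whose $G_j$ is constant on a left neighborhood of $x_0$, and define $\tilde C$ likewise.

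### B. Results

**Theorem 1.** Under Assumption 1, the auction with three bidders has exactly one NE.

We prove two lemmas, both valid for $n\le4$. The first forces $C=\tilde C$ when $n=3$. The second shows that $C=\tilde C$ prevents separation.

### C. Can a bidder skip an interval in only one NE?

**Definition 2.** Let $g$ be a positive state and put $\nu_0=g_3g_4$. A *two-bidder path* from $(x_0,g)$ is a pair of continuous functions $Q_1,Q_2$ on an interval $[b,x_0]$, positive on $(b,x_0]$, such that
$$\nu_0Q_i(x)=\nu_0g_i-\int_x^{x_0}\frac{dt}{v_j(Q_j(t))},\qquad\{i,j\}=\{1,2\}.\tag{2}$$
Along it, bidder 3 has winning probability $g_4Q_1Q_2$.

An NE follows such a path wherever $G_3$ and $G_4$ are both constant.

**Lemma 5.** Let $Q$ be a two-bidder path from $(x_0,g)$ on $[b,x_0]$, with $b<x_0$. Let $G$ be an NE with $G(x_0)=g$.

1. The bottom of $G$ is at most $b$, and $W_3(b)\ge g_4Q_1(b)Q_2(b)$.
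2. If $G_3$ and $G_4$ are constant on $[x,x_0]\subseteq[b,x_0]$, then $G_j=Q_j$ there for $j=1,2$.
3. If type $v_3(g_3)$ weakly prefers $b$ to $x_0$ along $Q$, then $3\in C$.

*Proof.* We first show that $G$ satisfies (2) as an inequality (Step i). We then compare it with $Q$ (Step ii) and draw the conclusions (Step iii).

*Step i.* For $j=1,2$ and $k=3,4$, put
$$s_j=\log\frac{R_j}{W_j},\qquad \tau_j(x)=s_j(x)-s_j(x_0),\qquad \Delta_k(x)=\log\frac{g_k}{G_k(x)}.$$
We have $s_j'=0$ almost everywhere on $S_j$. Off $S_j$, Lemma 2 and (1) give
$$-s_j'=\frac{\Pi'}{\Pi}-\frac1{e_j}\le\frac{G_k'}{G_k}\quad\text{for every active }k.$$
If one of bidders 1 and 2 is inactive, then 3 or 4 is active. If both are inactive, then 3 is active. Integrating,
$$\tau_j\le\Delta_3+\Delta_4,\qquad\tau_1+\tau_2\le2\Delta_3+\Delta_4.\tag{3}$$

Let $L_j(x)=W_j(x_0)-\int_x^{x_0}dt/w_j(t)$. Since $R_j'=1/w_j$ and $s_j(x_0)\ge0$, we have $R_j\ge R_je^{-s_j(x_0)}\ge L_j$. Thus $W_j\ge L_je^{-\tau_j}$, and (3) yields $\nu_0G_i\ge L_j$ for $\{i,j\}=\{1,2\}$.

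*Step ii.* Fix a small $\eta>0$. We claim that $G_j(x)>Q_j(x-\eta)$ for $j=1,2$ wherever both sides are defined. This holds at $x_0$. At the largest $x$ where it fails, for $i$ say, we would have
$$\nu_0G_i(x)\ge\nu_0g_i-\int_x^{x_0}\frac{dt}{v_j(Q_j(t-\eta))}=\nu_0\big[g_i-Q_i(x_0-\eta)+Q_i(x-\eta)\big]>\nu_0Q_i(x-\eta),$$
a contradiction. Letting $\eta\to0$ gives $G_j\ge Q_j$, and hence $L_j\ge\nu_0Q_i$.

*Step iii.* If the bottom of $G$ exceeded $b$, then $W_j=R_j\ge L_j>0$ there for $j=1,2$. This would make $\Pi$ positive at the bottom, which is impossible. By (3), on $(b,x_0]$,
$$W_3=\frac{W_1W_2}{G_3^2G_4}\ge\frac{L_1L_2}{g_3^2g_4}\ge g_4Q_1Q_2.$$
Continuity gives part 1. In part 2 both pairs solve (2), so Step ii applies in both directions.

For part 3, suppose that $3\notin C$. Then $v_3(g_3)$ is optimal at $x_0$, and by part 1 it is also optimal at $b$. But some lower types are optimal in $(b,x_0)$. This contradicts Lemma 1(2). ∎

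### D. Can two NEs separate when $C=\tilde C$?

**Lemma 6.** Let $n\le4$. If $G(x_0)=\tilde G(x_0)$ is positive and $C=\tilde C$, then $G=\tilde G$ on a left neighborhood of $x_0$.

*Proof.* Two bidders remain active near $x_0$ (Step i), which reduces the question to the other two (Step ii). Steps iii and iv show that a largest discrepancy cannot occur at the end of a gap. Steps v and vi show that it cannot occur anywhere else.

We work on $I=[x_1,x_0]$. All $o(\cdot)$ and $O(\cdot)$ terms are uniform on $I$ and refer to $x_1\uparrow x_0$. The supports of bidders outside $C$ accumulate at $x_0$ from below, in both equilibria.

*Step i.* Label the bidders so that 1 and 2 have the smallest values of $h_j(x_0)$ outside $C$, with $h_1(x_0)\le h_2(x_0)$. By (1),
$$\Pi'\ge h_2(x_0)+h_1(x_0)/3-o(1).$$
Thus $\Pi/R_j$ has slope bounded below by a positive constant for $j=1,2$. Since $\Pi/R_j\le G_j$, with equality on $S_j$, no gap of $j$ has its lower end in $I$. After shrinking $I$, bidders 1 and 2 are active throughout $I$ in both equilibria, and their distribution functions have slopes bounded below.

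*Step ii.* Put
$$\gamma_j=\log(\tilde G_j/G_j),\qquad \Gamma(x)=\max_{[x,x_0]}\max(|\gamma_3|,|\gamma_4|).$$
Fix $j\in\{1,2\}$, and let $D=\max_{[x,x_0]}|\tilde G_j-G_j|$. By Step i, a given quantile lies between $G_j(t)$ and $\tilde G_j(t)$ only for a set of $t\in[x,x_0]$ of length $O(D)$. The variation of $1/v_j$ over the quantiles used on $I$ is $o(1)$. Integrating $R_j'=1/w_j$ and applying Fubini's theorem, we get $|\tilde R_j(x)-R_j(x)|=o(D)$.

Now use $R_1=G_2G_3G_4$ and $R_2=G_1G_3G_4$. They give $\gamma_j=-\gamma_3-\gamma_4+o(\Gamma)$ for $j=1,2$, and so
$$\log(\tilde W_3/W_3)=-2\gamma_3-\gamma_4+o(\Gamma).\tag{4}$$
If $\Gamma(x)=0$ for some $x<x_0$, we are done. Assume otherwise. Every statement below remains valid if we exchange 3 with 4, or $G$ with $\tilde G$.

*Step iii.* Suppose that $\gamma_3(x)>0$, and let $x_+$ be the first zero of $\gamma_3$ above $x$. Then $x_+\in S_3$, and $\tilde R_3-R_3$ is nonincreasing on $[x,x_+]$. Hence
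$$\tilde R_3(x)-R_3(x)\ge\tilde W_3(x_+)-W_3(x_+)\ge-O(\Gamma(x)).\tag{5}$$
If also $x\in\tilde S_3$, the left side is at most $\tilde W_3(x)-W_3(x)$. In that case (4) gives
$$2\gamma_3(x)+\gamma_4(x)\le\gamma_4(x_+)+o(\Gamma(x)).\tag{6}$$

*Step iv.* We show that
$$x\in\tilde S_3\implies\gamma_3(x)\le\tfrac45\Gamma(x).\tag{7}$$
Otherwise (6) gives $\gamma_4(x)<0$ and $\gamma_4(x_+)\ge(\frac35-o(1))\Gamma(x)$. Let $x'$ be the largest point of $\tilde S_4$ not exceeding $x_+$. On $[x',x_+]$ we have $\gamma_4\ge\gamma_4(x_+)$. Hence $x'>x$ and $\gamma_3(x')\ge0$. Applying (6) to bidder 4 at $x'$ gives $\frac65\le1+o(1)$, a contradiction.

*Step v.* Choose $x$ near $x_0$ at which $\Gamma(x)$ is attained. By symmetry, assume $\gamma_3(x)=\Gamma(x)$. Let $x^*$ be the largest point of $\tilde S_3$ not exceeding $x$. Since $\gamma_3$ is nonincreasing on $[x^*,x]$, (7) gives
$$\Gamma(x)\le\gamma_3(x^*)\le\tfrac45\Gamma(x^*).$$
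So $\Gamma(x^*)$ is attained by $|\gamma_4|$ at some point of $[x^*,x)$.

If $\gamma_4$ is positive at that point, move down to the nearest point of $\tilde S_4$. If it is negative, move down to the nearest point of $S_4$. This move does not decrease $|\gamma_4|$, so by (7) it must pass below $x^*$. Hence $|\gamma_4(x^*)|=\Gamma(x^*)$. The positive sign contradicts (6) at $x^*$, because there $\gamma_4(x_+)\le\Gamma(x)$. Therefore
$$\gamma_4(x^*)=-\Gamma(x^*),\qquad x^*\notin S_4.$$

Repeat this argument from $x^*$, with both exchanges. At the lower end $x^{**}$ of this gap of $G_4$ we obtain $\gamma_3(x^{**})=\Gamma(x^{**})>\gamma_3(x^*)$. Both $x^*$ and $x^{**}$ lie in $I$ if $x$ is close enough to $x_0$. Thus bidder 3 is active in $G$ somewhere in $(x^{**},x^*)$. By Lemma 2 and the monotonicity of $a_3$, we have $e_4\le e_3$ on the part of the gap above $x^*$.

*Step vi.* Let $p$ be the first point above $x^*$ that equals $x$, belongs to $S_4$, or is a zero of $\gamma_4$. In each case $|\gamma_4(p)|\le\frac45\Gamma(x^*)$. As $G_4$ is constant on $[x^*,p]$,
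$$\log\big(\tilde G_4(p)/\tilde G_4(x^*)\big)\ge\tfrac15\Gamma(x^*).\tag{8}$$

Let $p'$ be the largest point of $\tilde S_4\cap(x^*,p]$. We have $\tilde\Pi\le\tilde G_j\tilde R_j$, with equality for $j=3$ at $x^*$ and for $j=4$ at $p'$. Since $\tilde G_3$ is constant on $[x^*,p']$, the left side of (8) is at most
$$\int_{x^*}^{p'}\Big(\frac1{\tilde e_3}-\frac1{\tilde e_4}\Big)dt.$$
On this interval $\gamma_3>0\ge\gamma_4$. Hence (5) and its symmetric form give
$$\tilde e_3\ge e_3-O(\Gamma(x^*)),\qquad \tilde e_4\le e_4+O(\Gamma(x^*)).$$
Since $e_4\le e_3$, the integral is at most $o(\Gamma(x^*))$. This contradicts (8). ∎

### E. Proof of Theorem 1

Existence is Lemma 4. Let $x_0$ be the lowest point such that two NEs agree on $[x_0,0]$, within their common range. If $\Pi(x_0)=0$, then $x_0$ is the bottom of both and they coincide.

Otherwise take any bidder in $C$ other than the missing one, and label it 3. Below $x_0$, the NE $G$ follows a two-bidder path down to the lower end of bidder 3's gap. The marginal type is optimal at that end. Lemma 5(3), applied to $\tilde G$, gives $3\in\tilde C$. By symmetry $C=\tilde C$, and Lemma 6 contradicts the choice of $x_0$. ∎

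*Discussion*: For three bidders, the play inside a gap is always a two-bidder path, so one comparison is enough. For four bidders this fails.

## V. Four Bidders

### A. Goals

Suppose that bidder 4 skips an interval in $G$ but not in $\tilde G$. We want to show that the lower end of that gap remains at least as attractive when bidder 4 bids more of its mass near the top. The other three bidders respond by moving their own gaps. We therefore change bidder 4's behavior a little at a time.

### B. Results

**Theorem 2.** Under Assumption 1, the auction with four bidders has exactly one NE.

Section V-C defines the intermediate auctions, Section V-D compares neighboring ones, and Section V-E completes the proof.

### C. Continuations

**Definition 3.** Let $y$ be a point and $g$ a positive state. Consider the three-bidder auction in which bidder $j$ has quantile function $q\mapsto g_4g_ig_k\,v_j(g_jq)$, where $\{i,j,k\}=\{1,2,3\}$. Take its unique NE, multiply bidder $j$'s distribution function by $g_j$, and translate the top bid to $y$. Call the result $P_j$, and put $P_4\equiv g_4$. We call $P$ the *continuation* from $(y,g)$.

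A continuation is a three-bidder NE in rescaled units, so Lemmas 1–3 and 5 apply to it. Its restriction below a point $y'$ above its bottom is the continuation from $(y',P(y'))$.

By Theorem 1 and Lemma 4, a continuation depends continuously on $y$, $g$ and the quantile functions. The convergence is uniform away from the bottom. For fixed $v^*$, the number $\max_x\{v^*P_1P_2P_3(x)-x\}$ is also continuous.

**Lemma 7.** Let $G$ be a four-bidder NE, and let $y\in S_1\cap S_2\cap S_3$.

1. If $y$ is above the bottom, each type $w_j(y)$, $j\le3$, is optimal at $y$ in the continuation from $(y,G(y))$.
2. If $G_4$ is constant on $[y,y_1]$, the continuation from $(y_1,G(y_1))$ agrees with $G$ on $[y,y_1]$.

*Proof.* Part 1 is clear if $j$ is active at $y$ in the continuation. Otherwise the continuation starts with a two-bidder path, and $w_j(y)$ is optimal at its lower end. By Lemma 5(1), that lower end pays at least as much in $G$. Since $w_j(y)$ is optimal at $y$ in $G$, part 1 follows.

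For part 2, follow $G$ on $[y,y_1]$ and then the continuation from $y$, if $y$ is above the bottom. Type $w_j(y)$ is optimal at $y$ on both pieces. Hence higher types gain nothing below $y$, and lower types gain nothing above $y$. The joined profile is an NE of the auction that defines the continuation from $y_1$. Theorem 1 gives the claim. ∎

### D. Comparison of Neighboring Continuations

Fix a four-bidder NE $\tilde G$, an interval $[y^*,x_0]$ above its bottom, and a type $v^*>0$ of bidder 4. Put $u^*=\tilde u_4(v^*)$, and let
$$Y=\tilde S_1\cap\tilde S_2\cap\tilde S_3\cap[y^*,x_0].$$
Assume the following.

- **(H1)** $Y$ contains $y^*$ and $x_0$. Every other point of $[y^*,x_0]\setminus Y$ lies in a gap of exactly one of bidders 1–3, and $\tilde G_4$ is constant on that gap.
- **(H2)** $\tilde a_j\ge u^*$ on $[y^*,x_0]$ for $j\le3$.

To keep the comparison away from the bottom, we weaken the lowest types. Choose $\varepsilon>0$ with $2\varepsilon<\min_j\tilde G_j(y^*)$ and $\varepsilon V<v^*$. For $j\le3$, replace $v_j$ by $\varphi v_j$. Here $\varphi=\varepsilon^2$ on $[0,\varepsilon]$, $\varphi=1$ on $[2\varepsilon,1]$, and $\varphi$ is linear in between. The types used by $\tilde G$ on $[y^*,x_0]$ are unchanged.

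Let $U^\varepsilon(y)$ be the maximum of $v^*W_4(x)-x$ along the continuation from $(y,\tilde G(y))$ with these modified values. Define $U^0(y)$ in the same way with the original values.

**Lemma 8.** If $y\in Y$ and $U^\varepsilon(y)>u^*$, then $U^\varepsilon(y')\ge U^\varepsilon(y)$ for all $y'\in Y$ below $y$ and sufficiently close to it.

*Proof.* Steps i–iii set up the comparison. Step iv carries it across gaps of the continuation from $y$. Step v carries it across gaps of the continuation from $y'$. Step vi completes it.

In this proof, $G$ is the continuation from $y$. The path $\hat G$ follows $\tilde G$ on $[y',y]$ and then the continuation from $y'$. We take $\hat R_j$ from $\tilde G$ on $[y',y]$ and from the continuation below $y'$. Thus $\hat R_j$ can jump only at $y'$, and only upward as $x$ decreases. A *gap* now means a gap of one of bidders 1–3.

*Step i: a maximizer.* On a gap of $j$, put $\Lambda=G_jR_j/G_4$. Elsewhere put $\Lambda=W_4$. Define $\hat\Lambda$ likewise.

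On a gap, $\Lambda$ is affine with slope $h_j/G_4$, and $\Lambda\ge W_4$. Equality holds at the lower end. It also holds at the upper end, unless the gap reaches the top of a continuation. At such a top point, which belongs to $Y$, (H2) gives
$$h_j=\tilde\Pi/\tilde e_j\le\tilde\Pi/(u^*+x)\le\tilde G_4/v^*.$$
So on such a gap $v^*\Lambda-x$ is largest at the lower end.

Consequently $v^*\Lambda-x$ and $v^*W_4-x$ have the same maximum along each path. For $G$, it is attained at a point $z$ at which bidders 1–3 are all active. We have $z<y$, because the payoff at $y$ is at most $u^*$.

Moreover, $G_j(z)\ge\varepsilon$ for $j\le3$. Otherwise let $z'>z$ be the first point with $G_j(z')=\varepsilon$. Optimality of $w_j(z')$ gives
$$\Pi(z)\le\Pi(z')-(z'-z)h_j(z'),\qquad h_j(z')\ge\frac1{\varepsilon V}>\frac1{v^*}.$$
Then $z'$ would pay strictly more than $z$.

*Step ii: strict inequalities.* For small $\eta,\zeta>0$, replace $G_j(x)$ by $G_j\big(y+\frac{x-y-\eta}{1+\zeta}\big)$ for $j\le3$. Multiply $G_4$ by $1+\zeta$, and move $z$ accordingly. This preserves Lemmas 1–3, and now $\hat G_4<G_4$ everywhere.

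Choose $\eta$ first and then $\zeta$, so that $R_j(y)<\hat R_j(y)$ for every $j\le3$ who was active at $y$. If some bidder was inactive at $y$, take $\eta$ shorter than its gap.

By continuity, $G$ and $\hat G$ are uniformly close on $[z,y]$ when $y-y'$, $\eta$ and $\zeta$ are small. We shall prove
$$\hat\Lambda(z)>W_4(z).\tag{9}$$
This suffices. Letting $\eta,\zeta\to0$, the maximal payoff along $\hat G$ is at least $U^\varepsilon(y)>u^*$. On $[y',y]$ the payoff is at most $u^*$, so the maximum is $U^\varepsilon(y')$.

*Step iii: a uniform margin.* There is $\kappa>0$, independent of $y'$, $\eta$ and $\zeta$, with the following property. If $x\in[z,y]$ lies in a gap of bidder 3 in either path, then in that path
$$h_3(x)\ge\max(h_1(x),h_2(x))+2\kappa.\tag{10}$$

To see this, note that the quantiles at $x$ are at least $\varepsilon/2$. By (2), we can fix $\delta>0$ such that, within distance $\delta$ below $x$ in the gap, they stay above $\varepsilon/4$ and $h_1,h_2$ vary by less than $\varepsilon/(8V)$. On this range $h_j\ge\varepsilon/(4V)$. If the gap ends within distance $\delta$, Lemma 3 gives (10).

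Otherwise, for $j=1,2$, the function $G_j$ rises by at least $\delta/(2V)$ on $[x-\delta,x]$. Since the quantile functions are continuous and strictly increasing, $a_j$ rises by at least a fixed positive amount. Lemma 2 at $x-\delta$ then bounds $e_j(x)-e_3(x)$ away from zero. Now (10) follows from $h_j=\Pi/e_j$ and $h_3\ge\Pi/e_3$.

The same statement holds after relabeling bidders 1–3. By closeness, *wherever bidder 3 is inactive in one path, bidders 1 and 2 are active in both.*

*Step iv: gaps of $G$.* Call $x\in[z,y]$ *good* if $\hat R_j(x)>R_j(x)$ for $j=1,2,3$. Put $\nu=G_3G_4$ and $\hat\nu=\hat G_3\hat G_4$.

Suppose that bidders 1 and 2 are active in both paths on $[b,x]$, so that $R_j=\nu G_i$ for $\{i,j\}=\{1,2\}$. We use the following observation.

> **(A)** Suppose that $\hat\nu\le\nu$ on $[b,x]$ and $\hat R_j(x)\ge R_j(x)$ for $j=1,2$. Suppose also that either $\hat\nu(x)<\nu(x)$ or both inequalities for $R_j$ are strict. Then $\hat R_j>R_j$ on $[b,x)$ for $j=1,2$. Wherever also $\hat G_3\le G_3$, we have $\hat W_3>W_3$.

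Indeed, $\hat G_j(x)>G_j(x)$ for $j=1,2$. As long as these inequalities hold, both $\hat R_j-R_j$ grow as we move down, which preserves them. The last assertion follows from $W_3=R_1R_2/(\nu G_3)$.

In particular, we have:

> **(B)** Suppose that $x$ lies in a gap of bidder 3 in $G$, that $\hat G_3(x)\le G_3(x)$, and that $\hat R_j(x)\ge R_j(x)$ for $j=1,2$. Then the lower end of the gap is good.

That end is at least $z$, and there $\hat R_3\ge\hat W_3>W_3=R_3$. By Step ii, either $y$ is good or (B) applies at $y$. Thus good points exist.

We also note that (9) holds if $z$ is good. If all three bidders are active at $z$ in $\hat G$, this follows from $W_4^2=R_1R_2R_3/G_4^3$. Suppose instead that bidder 3 is inactive there. If $\hat G_3(z)\le G_3(z)$, use $W_4=R_1R_2/(G_3G_4^2)$. If $\hat G_3(z)>G_3(z)$, use $\hat\Lambda=\hat G_3\hat R_3/\hat G_4$.

*Step v: gaps of $\hat G$.* Let $x>z$ be a good point inside a gap of bidder 3 in $\hat G$, with lower end $b_0$. We show that either (9) holds or there is a good point at or below $b_0$.

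Let $\mu$ be the value of $\hat G_3$ on the gap, and put $b=\max(b_0,z)$. On $[b,x]$, bidders 1 and 2 are active in both paths, and $\hat\nu$ is constant.

*Step v.a.* Suppose that $G_3(b)\ge\mu$. Then (A) applies on $[b,x]$. If bidder 3 is active at $b$ in $G$, then $b$ is good. Otherwise (B) gives a lower good point. Either way the claim follows.

*Step v.b.* Suppose that $G_3(b)<\mu$. We first show that $\hat R_3(b)>R_3(b)$. The difference $\hat R_3-R_3$ does not fall as we move down through points where $G_3\le\mu$. This suffices if $G_3(x)\le\mu$. Otherwise, the lowest point with $G_3=\mu$ lies in $S_3$. At that point (A) gives $\hat R_3\ge\hat W_3>W_3=R_3$, and we move down from there.

If $b=z>b_0$, this proves (9). Now let $b=b_0$. We must show that $\hat R_1(b_0)>R_1(b_0)$; the proof for bidder 2 is symmetric. Suppose that this fails. Define
$$c=\log\frac{\hat\nu}{\nu},\qquad\Phi_j(q)=\int_1^q\frac{dr}{v_j(r)},\qquad K=\Phi_1(\hat G_1)-\Phi_1(G_1)+\Phi_2(G_2)-\Phi_2(\hat G_2).$$
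The function $c$ is nonincreasing, and $d\Phi_j=(q/v_j(q))\,d\log q$.

Let $h$ be the constant value of $\hat h_3$ on the gap. By (10) and closeness, $q/v_2(q)\le h-\kappa$ for all $q$ between $G_2(t)$ and $\hat G_2(t)$, whenever $t\in[b_0,x]$.

Let $t_0$ be the largest point of $[b_0,x]$ at which $\hat R_1=R_1$. By (A), $c(t_0)>0$. Also $\hat G_1(t_0)\le G_1(t_0)$, since otherwise $\hat R_1-R_1$ would be negative just above $t_0$. The equality $\hat R_1=R_1$ means that $\log(G_2/\hat G_2)=c$ at $t_0$. Hence
$$K(t_0)\le(h-\kappa)c(t_0).$$

Differentiating $R_1=\nu G_2$ and $R_2=\nu G_1$ gives
$$\big(\Phi_1(G_1)-\Phi_2(G_2)\big)'=(h_2-h_1)\,\nu'/\nu.$$
The corresponding expression for $\hat G$ is constant on the gap. Therefore $K(b_0)-K(t_0)\le(h-\kappa)(c(b_0)-c(t_0))$, and so
$$K(b_0)\le(h-\kappa)c(b_0),\qquad c(b_0)>0.\tag{11}$$

At $b_0$, the inequality $\hat R_1\le R_1$ gives $\log(G_2/\hat G_2)\ge c$. At the same point,
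$$\hat G_1\hat G_2\hat G_4=\hat R_3>R_3\ge G_1G_2G_4,$$
which gives $\log(\hat G_1/G_1)\ge c$. By closeness and Lemma 3,
$$K(b_0)\ge\big(\hat h_1(b_0)+\hat h_2(b_0)-\kappa/2\big)c(b_0)=(h-\kappa/2)c(b_0).$$
This contradicts (11). Hence $b_0$ is good.

*Step vi: conclusion.* Let $t$ be the infimum of the good points. Points just below a good point are good. So if $t$ is good, then $t=z$ and (9) holds. Suppose that $t$ is not good.

If $t$ lies inside a gap of $\hat G$, that gap contains a good point. Step v then gives either (9) or a good point below $t$. The latter is impossible.

Otherwise all three bidders are active at $t$ in $\hat G$. We have $\hat R_j(t)\ge R_j(t)$, with equality for $j=3$, say. Because good points approach $t$ from above, $\hat G_3(t)\le G_3(t)$. If bidder 3 is inactive at $t$ in $G$, then (B) gives a good point below $t$, which is impossible. If it is active, then at $t$
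$$G_3^2G_4=\frac{W_1W_2}{W_3}\le\frac{\hat R_1\hat R_2}{\hat R_3}=\hat G_3^2\hat G_4<G_3^2G_4,$$
which is also impossible. This proves (9). ∎

### E. Proof of Theorem 2

Let $G\ne\tilde G$ be two NEs, and choose $x_0$ as in the proof of Theorem 1. By Lemma 6, $C\ne\tilde C$. After relabeling, $4\in C\setminus\tilde C$.

Let $x_2$ be the lower end of bidder 4's gap in $G$ immediately below $x_0$. Put $v=w_4(x_0)$. This type is optimal at $x_2$ in $G$ and at $x_0$ in $\tilde G$. In particular,
$$u_4(v)=vW_4(x_2)-x_2\ge vW_4(x_0)-x_0=\tilde u_4(v).\tag{12}$$

Steps i and ii find a type that earns strictly more in the continuation from $x_0$ than in $\tilde G$. Steps iii and iv move this advantage down along $\tilde G$. Step v shows that it cannot survive.

*Step i: the other bidders.* No $G_j$ with $j\le3$ is constant on $[x_2,x_0]$. Otherwise $G$ would follow a two-bidder path there, and Lemma 5(3) would give $4\in\tilde C$. Each of these bidders therefore has types that bid inside the gap. By Lemma 2 and Lemma 1(3), $a_j(x_0)>u_4(v)$.

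Next, $\tilde a_j(x_0)\ge a_j(x_0)$. If $j\notin C$, type $w_j(x_0)$ earns $a_j(x_0)$ by bidding $x_0$ in either equilibrium. If $j\in C$, apply Lemma 5(1) to the two-bidder path that ends at the lower end of $j$'s gap. With (12), we obtain
$$\tilde a_j(x_0)>\tilde u_4(v),\qquad j\le3.\tag{13}$$

Finally, $x_2\in S_j$ for every $j\le3$. This is clear if $x_2$ is the bottom. Otherwise, suppose that $x_2$ lies inside a gap of $j$. The upper end of that gap is in $(x_2,x_0)$, so Lemma 2 gives $a_j(x_2)\ge u_4(v)$. But types of bidder 4 below $v$ bid just below $x_2$, inside the same gap. Lemma 2 then gives $a_j(x_2)<u_4(v)$, a contradiction.

By Lemma 7(2), the continuation from $(x_0,G(x_0))$ agrees with $G$ on $[x_2,x_0]$.

*Step ii: a strict advantage.* Take $q<G_4(x_0)$. Put $v^*=v_4(q)$ and $u^*=\tilde u_4(v^*)$, and let $x'$ be the first point with $\tilde G_4(x')=q$. Since $4\notin\tilde C$, we have $x'\uparrow x_0$ as $q\uparrow G_4(x_0)$. Choose $q$ so that $\tilde W_4(x')>W_4(x_2)$ and, using (13), so that $\tilde a_j(x')>\tilde u_4(v)$ for $j\le3$. Then (12) gives
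$$U^0(x_0)\ge u_4(v)-(v-v^*)W_4(x_2)>\tilde u_4(v)-(v-v^*)\tilde W_4(x')\ge u^*.$$
Fix $\theta$ strictly between $u^*$ and $U^0(x_0)$.

*Step iii: the stopping point.* In the original bid scale, some bidder $j\le3$ has $\tilde a_j=0$ at the bottom, while $v^*$ has a positive payoff. Hence there is a largest $y^*<x'$ at which $\min_{j\le3}\tilde a_j=u^*$, and $y^*$ is above the bottom. Condition (H2) holds on $[y^*,x_0]$.

On $(y^*,x_0]$ we have $\tilde a_j>\tilde a_4$ for all $j\le3$. Below $x'$ this follows from the choice of $y^*$, and above $x'$ from Step ii. By Lemma 2, bidders 1–3 are all active wherever bidder 4 is active on this interval. In particular $x_0\in Y$.

A bidder $j$ with $\tilde a_j(y^*)=u^*$ is active at $y^*$, because $\tilde a_j$ increases immediately above that point. If some $i\le3$ were inactive at $y^*$, Lemma 2 would give $\tilde a_i\le u^*$ on a neighborhood of $y^*$. This contradicts the choice of $y^*$. Thus $y^*\in Y$, and (H1) holds.

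*Step iv: moving down.* For all small $\varepsilon$, continuity gives $U^\varepsilon(x_0)\ge\theta$. Let $y$ be the lowest point of the closed set $Y$ with $U^\varepsilon(y)\ge\theta$, and suppose that $y>y^*$. By Lemma 8, $Y$ does not accumulate at $y$ from below. So $y$ is the upper end of a gap $(b_0,y)$ of $\tilde G$, with $b_0\in Y$.

On this gap $\tilde G$ follows a two-bidder path, also for the modified values. The inactive bidder's marginal type weakly prefers $b_0$ to every point of the gap. Apply Lemma 5(3) and then Lemma 5(2) at the lowest point of agreement. They show that the modified continuation from $y$ agrees with $\tilde G$ on all of $[b_0,y]$. Below $b_0$ it is the continuation from $b_0$.

The payoff of $v^*$ on $[b_0,y]$ is at most $u^*<\theta$. Hence $U^\varepsilon(b_0)\ge\theta$, contrary to the choice of $y$. We conclude that $U^\varepsilon(y^*)\ge\theta$. Letting $\varepsilon\to0$ gives $U^0(y^*)\ge\theta>u^*$.

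*Step v: the contradiction.* Let $P$ be the unmodified continuation from $y^*$, and take $j\le3$ with $\tilde a_j(y^*)=u^*$. By Lemma 7(1), type $\tilde w_j(y^*)$ is optimal at $y^*$ against $P$. Since $P_j\le\tilde G_j(y^*)$, its optimality gives
$$P_1P_2P_3(x)\le\tilde W_4(y^*)\,\frac{u^*+x}{u^*+y^*}$$
throughout the range of $P$. Also $v^*\tilde W_4(y^*)\le u^*+y^*$. Hence $v^*P_1P_2P_3(x)-x\le u^*$ for every $x$. Thus $U^0(y^*)\le u^*$, contradicting Step iv. ∎

*Discussion*: The essential fact is the contradiction in Step v.b of Lemma 8. Inside a gap, each active bidder has $h_j$ strictly below the inactive bidder's value $h$. At the lower end of the gap, the two active values add up to $h$. The conserved quantity $\Phi_1-\Phi_2$ connects these two statements.

## VI. Generalization

### A. Private Costs of Effort

Suppose that bidder $i$ pays $c_i\psi(b)$. Here $c_i>0$ is private, and $\psi$ is a common continuous, strictly increasing, unbounded function with $\psi(0)=0$. Divide payoffs by $c_i$ and regard $\psi(b)$ as the bid. If the ratios of value to $c_i$ are independent and satisfy Assumption 1, Theorems 1 and 2 apply. They determine each bid as a function of this ratio.

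### B. Stability and Bid Grids

By Lemma 4 and uniqueness, the NE for three or four bidders depends continuously on the quantile functions. The proof of Lemma 4 also covers finite bid grids. Hence every sequence of NEs on grids that contain $0$ and become dense in $[0,V+1]$ converges weakly to the unique NE.

### C. Scope

Lemmas 6 and 8 use the bound $n\le4$. The theorems make no claim for five or more bidders, or for value distributions with disconnected supports.

## Appendix

### A. Proof of Lemma 1

*Part 1.* Suppose that bidder $i$ has an atom at $b>0$. This bid wins with positive probability, so every $G_j(b)$ is positive. Consider a rival who bids in $(b-\eta,b]$. Moving just above $b$ raises its winning probability by a fixed positive amount, and its value is at least $b-\eta$. For small $\eta$, no rival therefore bids in that interval. Bidder $i$ can then lower its bid, a contradiction.

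Values are positive almost surely, so the same deviation rules out a common atom at zero. Thus $\Pi(0)=0$ and $\bar b>0$.

Suppose that all distribution functions but one are constant on an open subinterval of $(0,\bar b)$. The remaining bidder does not bid there either, since it could lower its bid. By continuity, bids near the next point of any support are then strictly worse than a bid in the interval. This is impossible. Since supports are closed, every point of $[0,\bar b]$ lies in two of them.

If $G_i(b)=0$ for some $b>0$, no rival of $i$ bids in $(0,b)$, which we have just excluded. Hence $\Pi>0$ on $(0,\bar b]$, and $0\in S_i$.

*Part 2.* If $b>b'$, optimality of $v$ at $b$ gives $v(W_i(b)-W_i(b'))\ge b-b'>0$. A higher type then strictly prefers $b$ to $b'$. This proves monotonicity. Consequently, for almost every $q$, type $v_i(q)$ bids $\min\{b:G_i(b)\ge q\}$. The set of optimal type–bid pairs is closed, and $v_i$ is continuous. Hence $w_i(b)$ is optimal at every $b\in S_i$.

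*Part 3.* For each positive type $v$, the line $(u_i(v)+b)/v$ lies above $W_i$. At a positive $b\in S_i$, the line of $w_i(b)$ touches $W_i$, so it is the lowest of these lines.

On a gap, the same type is optimal at both ends, so its line is lowest throughout. On a gap containing $\bar b$, the marginal type is the highest type. Its line is the flattest and remains lowest.

Thus $R_i$ is the minimum of these lines. It is concave with the continuous supergradient $1/w_i$, so $R_i'=1/w_i$. Near zero, either $G_i$ is constant or $S_i$ accumulates at zero. In both cases $R_i(0+)=W_i(0)$. Finally, $u_i$ is continuous and nondecreasing, and it is strictly increasing over types that make positive bids.

*Part 4.* Let $0<b_1\le b'<b$ with $G_j(b)>G_j(b')$. Let $b''$ be the first point of $S_j$ in $[b',b]$, and choose $i\ne j$ active at $b''$. Then
$$\big(G_j(b)-G_j(b')\big)\prod_{k\ne i,j}G_k(b_1)\le W_i(b)-W_i(b'')\le\frac{b-b''}{w_i(b_1)}.$$
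So $G_j$ is locally Lipschitz. Almost everywhere on $S_j$ we have $W_j'=R_j'$, which is the first identity in (1). Off $S_j$ we have $G_j'=0$. Summing the first identity over the active bidders gives the second. ∎

### B. Proof of Lemma 4

A Bayesian game with independent types, finite action sets and bounded continuous payoffs has an equilibrium [13]. In particular, our auction has an NE on every finite bid grid.

Consider a sequence of NEs. They may be those in the statement, or NEs on grids that contain zero and become dense in $[0,V+1]$. Let $\sigma_i^r$ be the joint law of bidder $i$'s value and bid, and let $u_i^r$ be its optimal payoff function. Values and bids are uniformly bounded, and $u_i^r$ is 1-Lipschitz. Pass to a subsequence along which $\sigma_i^r\to\sigma_i$ weakly and $u_i^r\to u_i^\infty$ uniformly on bounded sets. Define $G_i$ and $W_i$ from the limit laws.

Bidding slightly above any fixed $b$ shows that $u_i^\infty(v)\ge vW_i(b)-b$. Each $(v,b)$ in the support of $\sigma_i$ is a limit of optimal pairs. Their winning probabilities have limit superior at most $W_i(b)$. Hence $u_i^\infty(v)=vW_i(b)-b$ on this support.

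At an optimal pair with $v>0$, the winning probability in game $r$ equals $(u_i^r(v)+b)/v$. These probabilities have total expectation one. Since values are positive almost surely, passing to the limit gives
$$\sum_i\int W_i(b)\,d\sigma_i\le1.$$
The left side is the expected number of highest bids. So ties for the highest bid have probability zero. Almost every type therefore receives $u_i^\infty(v)$, and no deviation pays more. The limit is an NE.

With continuous bids, $u_i(v_i(1))\ge v_i(1)-\bar b$, with equality for a bidder active at $\bar b$. Thus
$$\bar b=\max_i\{v_i(1)-u_i(v_i(1))\},$$
and the top bids converge. ∎
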